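\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\vphi}{\varphi}
\newcommand{\dashto}{\dashrightarrow}
\newcommand{\lto}{\longrightarrow}
\newcommand{\mcal}{\mathcal}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Amp}{Amp}
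\DeclareMathOperator{\Effb}{\overline{\mathrm{Eff}}}
\DeclareMathOperator{\NEb}{\overline{\mathrm{NE}}}

\begin{document}
\title{Geography of models and finite generation in low rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaloghiros, K\"uronya and Lazi\'c obtained a finite geography of optimal models from a finitely generated divisorial ring of full rank whose interior divisors are gen. We give necessary and sufficient conditions for such a geography, and show that the gen condition can be traded for one additional divisor. Without it, the models still exist and are numerically $\Q$-factorial, and the Albanese map is the only obstruction to their $\Q$-factoriality. We then prove that rings of rank two suffice to construct the models, and that rings of rank three decide when the Minimal Model Program with scaling can be run. Neither rank can be lowered in these statements, and no bounded rank guarantees finiteness of models.
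\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Adjoint divisors with big boundary \cite{BCHM} and divisors on Mori Dream Spaces \cite{HK00} have the same kind of birational geometry. Each effective divisor becomes semiample after finitely many flips and divisorial contractions, and finitely many models serve a whole polyhedral cone of divisors. Kaloghiros, K\"uronya and Lazi\'c \cite{KKL} found a common explanation for the two cases.

To recall it, let $D_1,\dots,D_r$ be effective $\Q$-divisors on a projective $\Q$-factorial variety $X$, and set
\[
\mcal C=\sum\R_+D_i,\qquad R(X;D_1,\dots,D_r)=\bigoplus_{n\in\N^r}H^0\big(X,\textstyle\sum n_iD_i\big).
\]
An \emph{optimal model} of a divisor $D$ is a $D$-negative birational contraction to a $\Q$-factorial projective variety on which $D$ becomes nef; it is \emph{good} if $D$ becomes semiample. A \emph{geography} of (good) optimal models on $\mcal C$ is a partition of $\mcal C$ into finitely many convex cones with rational polyhedral closures, such that the divisors in each cone share a (good) optimal model. A $\Q$-divisor is \emph{gen} if all $\Q$-divisors numerically equivalent to it have finitely generated section rings. By \cite[Theorems 1.1 and 5.4]{KKL}, a geography of good optimal models exists, and the models are reached by a Minimal Model Program (MMP), under four hypotheses:
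\begin{enumerate}
\item[(i)] the classes of the $D_i$ span $N^1(X)_\R$,
\item[(ii)] $\mcal C$ contains an ample divisor,
\item[(iii)] $R(X;D_1,\dots,D_r)$ is finitely generated,
\item[(iv)] every $\Q$-divisor in the interior of $\mcal C$ is gen.
\end{enumerate}

We have two aims. The first is to replace this sufficient condition by an exact one, and in particular to find the geometric meaning of (iv), which on an irregular variety concerns uncountably many rings. The second is to determine how much of (iii), which concerns a ring of rank at least the Picard number, is needed.

Let $a\colon X\lto\Alb(X)$ be the Albanese morphism, and let $\Theta$ be the pullback of an ample divisor on $\Alb(X)$. We say that $a$ \emph{descends} along a birational map $\vphi\colon X\dashto Y$ if $a\circ\vphi^{-1}$ is a morphism. A numerically trivial $\Q$-divisor is \emph{generic} if none of its positive multiples defines a point of a proper abelian subvariety of $\Pic^0(X)$; a very general point of $\Pic^0(X)$ has this property. We write $\oo(D)=(o_\Gamma(D))_\Gamma$ for the collection of asymptotic orders of vanishing of $D$ along all geometric valuations $\Gamma$. Here is our main theorem.

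\begin{thm}\label{thm:main}
Let $X$ be a projective $\Q$-factorial variety, and let $D_1,\dots,D_r$ be effective $\Q$-divisors satisfying {\rm(i)} and {\rm(ii)}. Set $\mathfrak R=R(X;D_1,\dots,D_r)$. Fix a $\Q$-divisor $B$ in the interior of $\mcal C$ and a generic numerically trivial $\Q$-divisor $P$. The following are equivalent:
\begin{enumerate}
\item $\mcal C$ has a geography of good optimal models,
\item for any two $\R$-divisors $D,D'\in\mcal C$, the divisors $D+t(D'-D)$ with $0<t\ll1$ have a common good optimal model,
\item the single ring $R(X;D_1,\dots,D_r,B+P)$ is finitely generated,
\item $\mathfrak R$ is finitely generated, and every $\Q$-divisor in the interior of $\mcal C$ is gen,
\item $\mathfrak R$ is finitely generated, and $a$ descends to the ample model of every $\Q$-divisor in the interior of $\mcal C$,
\item $\mathfrak R$ is finitely generated, and $\oo(D+\Theta)=\oo(D)$ for every $\Q$-divisor $D$ in the interior of $\mcal C$.
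\end{enumerate}
\end{thm}

The theorem of \cite{KKL} is the implication $(4)\Rightarrow(1)$. By (3), the existence of a geography is the finite generation of one ring, with no further condition. The equivalence of (1) and (2) holds without (i) and (ii), see Theorem~\ref{thm:segments}.

Next we drop (ii) and (iv), and weaken (iii) to rank two.

\begin{thm}\label{thm:ranktwo}
Let $X$ be a projective $\Q$-factorial variety, and let $D_1,\dots,D_r$ be effective $\Q$-divisors satisfying {\rm(i)}. Assume that $R(X;G,G')$ is finitely generated for all $\Q$-divisors $G,G'\in\mcal C$. Let $D\in\mcal C$ be a $\Q$-divisor.
\begin{enumerate}
\item If $D$ lies in the interior of $\mcal C$, or if $\mcal C$ contains an ample divisor, then $D$ has a $D$-negative semiample model $X\dashto Y$ such that $Y$ is numerically $\Q$-factorial, and is $\Q$-factorial if and only if $a$ descends to $Y$. Under {\rm(iv)}, this is a good optimal model.
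\item If $D$ lies in the interior of $\mcal C$, then $D$ has an optimal model if and only if $\oo(D+\Theta)=\oo(D)$, and such a model is good.
\end{enumerate}
\end{thm}

When (iii) holds, these numerically $\Q$-factorial models form a finite polyhedral geography, and they include every optimal model of every interior divisor; this is Theorem~\ref{thm:geography}.

Finally, we characterise the divisors for which the MMP with scaling works. An MMP is \emph{classical} if its varieties are $\Q$-factorial and its birational extremal contractions satisfy the conclusion of the usual Contraction theorem. The scaling is \emph{generic} if the nef thresholds strictly decrease. See Definition~\ref{dfn:mmp} for details.

\begin{thm}\label{thm:rankthree}
Let $D$ be a pseudo-effective $\Q$-divisor on a projective $\Q$-factorial variety $X$. The following are equivalent:
\begin{enumerate}
\item there is a classical $D$-MMP with generic scaling of an ample divisor which ends with a good optimal model,
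\item there is a nonempty open set $\mcal U\subseteq\Amp(X)$ such that $R(X;D,A,A')$ is finitely generated for all $\Q$-divisors $A,A'$ with classes in $\mcal U$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:mmp} is more precise, and also produces Mori fibre spaces. It implies that rings of rank three can replace (iii) in the construction of the MMP in \cite{KKL}, see Corollary~\ref{cor:mmp}.

One might hope that rings of low rank also give finiteness of models. This is false: for every $k$, Example~\ref{exa:infinite} has a cone which satisfies (i), (ii) and (iv), on which all rings of rank at most $k$ are finitely generated, and which needs infinitely many optimal models. In particular, our low rank hypotheses on $\mcal C$ are strictly weaker than (iii). Example~\ref{exa:kummer} shows that the ranks in Theorems~\ref{thm:ranktwo} and~\ref{thm:rankthree} cannot be lowered and that (i) cannot be omitted. Example~\ref{exa:boundary} shows that (ii) cannot be omitted for divisors on the boundary of $\mcal C$.

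Besides \cite{KKL}, we draw on the following work. Geographies of models go back to Shokurov \cite{Sho96}. The piecewise linearity of asymptotic valuations is from \cite{ELMNP}, and its use for the MMP is from \cite{CoL13}; see \cite[\S 9]{Oka16} for Mori dream regions, and \cite{Laz23} for reading off an MMP with scaling from a general segment in a finite chamber decomposition. The closest recent result is due to Choi, Li, Li and Zhou \cite{CLLZ}. They obtain a geography from good minimal models of all $\R$-divisors in the cone together with a further axiom, local factoriality of canonical models; Theorem~\ref{thm:segments} needs information only along segments. Its proof follows Shokurov's induction on the dimension of a polytope, and has convex-geometric predecessors in \cite{Kle59,Laz08}. That a big divisor with a $\Q$-factorial ample model is gen was shown in \cite[Lemma 4.6]{KKL}. The link between $\Q$-factoriality and the Albanese map is in \cite[\S 3]{BGS}, and numerical $\Q$-factoriality is studied in \cite{BdFFU}. Our examples use Cutkosky's projective bundles \cite{Cut86} and Calabi-Yau manifolds of the kind studied in \cite{CO15,Yan21}.

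Section~\ref{sec:prelim} collects known facts and introduces our main tool, the space of directions in which $\oo$ is linear at a divisor. Section~\ref{sec:albanese} relates gen divisors to the Albanese map. In Section~\ref{sec:geography} we enlarge the linearity space one direction at a time, prove Theorems~\ref{thm:main} and~\ref{thm:ranktwo}, and give the examples. In Section~\ref{sec:mmp} we enlarge it simultaneously at all points of a segment, and prove Theorem~\ref{thm:rankthree}.

\section{Preliminary results}\label{sec:prelim}

Varieties are normal, projective and defined over $\C$, and $X$ always denotes a $\Q$-factorial variety of positive dimension. Cones are convex, and the interior of a cone is taken in its linear span. A subspace $V\subseteq\Div_\R(X)$ is \emph{spanning} if it is generated by finitely many $\Q$-divisors and maps onto $N^1(X)_\R$. We write $V_\Q$ for the set of $\Q$-divisors in $V$.

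\subsection*{Models}
Let $\vphi\colon X\dashto Y$ be a birational contraction, and let $(p,q)\colon W\lto X\times Y$ be a resolution of $\vphi$. If $G$ is an $\R$-divisor such that $\vphi_*G$ is $\R$-Cartier, we set
\[
E_\vphi(G)=p^*G-q^*\vphi_*G.
\]
This divisor is $q$-exceptional and depends linearly on $G$. When several maps are involved, we use a common resolution. The map $\vphi$ is \emph{$G$-nonpositive} if $E_\vphi(G)\geq0$, and \emph{$G$-negative} if moreover $\Supp E_\vphi(G)$ contains the strict transforms of all $\vphi$-exceptional divisors. A $G$-nonpositive map is a \emph{nef model}, respectively a \emph{semiample model}, of $G$ if $\vphi_*G$ is nef, respectively semiample. An $\R$-divisor is semiample if it is a nonnegative combination of semiample Cartier divisors.

We use the Negativity lemma in the form \cite[Lemma 3.39]{KM98}: if $q$ is a projective birational morphism, $-F$ is $q$-nef and $q_*F\geq0$, then $F\geq0$.

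\begin{lem}\label{lem:models}
Let $\vphi\colon X\dashto Y$ and $\psi\colon X\dashto Y'$ be birational contractions, and assume that the divisors below have $\R$-Cartier pushforwards.
\begin{enumerate}
\item If $G\equiv G'$, then $E_\vphi(G)=E_\vphi(G')$ and $\vphi_*G\equiv\vphi_*G'$.
\item If $\psi$ is a nef model of $G$, then $E_\vphi(G)\leq E_\psi(G)$, with equality if and only if $\vphi$ is a nef model of $G$. In that case, for a $\Q$-divisor $G$, the divisor $\vphi_*G$ is semiample if and only if $\psi_*G$ is.
\item If $A$ is ample and $\vphi$ is $(G+A)$-nonpositive, then $\vphi$ is $G$-negative.
\item If $Y$ is $\Q$-factorial and $\vphi$ is a nef model of $G$, then every neighbourhood of $[G]$ in $N^1(X)_\R$ contains a nonempty open set of classes of divisors $G'$ such that $\vphi$ is $G'$-nonpositive and $\vphi_*G'$ is ample.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), apply the Negativity lemma to $\pm E_\vphi(G-G')$. For the inequality in (2), apply it to $E_\psi(G)-E_\vphi(G)$ over $Y$. If $\vphi$ is a nef model, equality follows by symmetry. Conversely, equality means that $\vphi_*G$ and $\psi_*G$ have the same pullback to $W$, which gives the rest of (2).

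For (3), the divisor $F=-E_\vphi(A)$ is effective by the Negativity lemma. Through a general point of the strict transform of a $\vphi$-exceptional prime divisor there is a curve contracted by $q$ but not by $p$. It meets $F$ negatively, so it lies in $\Supp F$. Now use $E_\vphi(G)=E_\vphi(G+A)+F$.

For (4), let $E_1,\dots,E_s$ be the $\vphi$-exceptional prime divisors. The linear map
\[
N^1(Y)_\R\oplus\R^s\lto N^1(X)_\R,\qquad (H,e)\longmapsto p_*q^*H+\textstyle\sum e_jE_j,
\]
is well defined by the Negativity lemma. It is surjective, hence open. If $H$ is ample, then $p^*p_*q^*H\geq q^*H$ by the Negativity lemma over $X$. Thus we may take $G'=G+p_*q^*H+\sum e_jE_j$ with $H$ small and ample and with all $e_j$ small and positive.
\end{proof}

Following \cite{BdFFU}, a variety $Y$ is \emph{numerically $\Q$-factorial} if every Weil divisor on $Y$ is the pushforward of a $q$-numerically trivial $\Q$-divisor on a resolution $q\colon W\lto Y$.

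\subsection*{Divisorial rings and asymptotic valuations}
For a $\Q$-divisor $G$ with $|G|_\Q\neq\emptyset$ and a geometric valuation $\Gamma$, let $o_\Gamma(G)$ be the infimum of $\mult_\Gamma G'$ over $G'\in|G|_\Q$. Equalities and inequalities for $\oo=(o_\Gamma)_\Gamma$ are understood componentwise. The function $\oo$ is homogeneous and subadditive. On big divisors it depends only on the numerical class, and it vanishes on those which are nef \cite[\S III.1]{Nak04}. Consequently,
\begin{equation}\label{eq:order}
o_\Gamma(G)=\mult_\Gamma E_\vphi(G)
\end{equation}
if $\vphi$ is a semiample model of $G$, or if $G$ is big and $\vphi$ is a nef model of $G$.

The \emph{rank} of $R(X;G_1,\dots,G_k)$ is $k$. We need the following known results; see \cite[\S 2.4]{CaL12} for (1), \cite[Theorem 4.1]{ELMNP} and \cite[Theorem 3.2]{KKL} for (2), \cite[Theorem 3.2, Lemma 4.1, Theorem 4.2]{KKL} for (3), and \cite[Lemma 3.3]{KKL} for the theorem (4) of Zariski and Wilson.

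\begin{thm}\label{thm:known}
Let $G,G_1,\dots,G_k$ be $\Q$-divisors on $X$, and let $\mcal G=\sum\R_+G_j$.
\begin{enumerate}
\item Finite generation of $R(X;G_1,\dots,G_k)$ depends only on $\mcal G$; when it holds, we say that the ring of $\mcal G$ is finitely generated. This property passes to rational polyhedral subcones, and can be checked on a finite cover by such subcones. It holds if the $G_j$ are semiample, and hence if they have a common semiample model.
\item If the ring of $\mcal G$ is finitely generated, then the $\Q$-divisors in $\mcal G$ with nonempty $\Q$-linear system are the rational points of a rational polyhedral cone. This cone is the support of a finite rational fan such that $\oo$ is linear on each cone of the fan.
\item If $|G|_\Q\neq\emptyset$ and $R(X,G)$ is finitely generated, then on every sufficiently high resolution $p\colon W\lto X$ we have $p^*G=M+F$, where $M$ is a semiample $\Q$-divisor and $\mult_\Gamma F=o_\Gamma(G)$ for all $\Gamma$. If $G$ is also big, then its \emph{ample model} $\vphi_G\colon X\dashto X_G=\Proj R(X,G)$ is a birational contraction, $(\vphi_G)_*G$ is ample, and $E_{\vphi_G}(G)=F$.
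\item On any normal projective variety, a nef and big $\Q$-Cartier $\Q$-divisor with finitely generated section ring is semiample.
\end{enumerate}
\end{thm}

\subsection*{Linearity spaces}
Let $V$ be a spanning subspace. Let $\mcal K\subseteq V_\Q$ be a set closed under nonnegative rational combinations, such that $|G|_\Q\neq\emptyset$ and $R(X,G)$ is finitely generated for every $G\in\mcal K$.

\begin{dfn}
For $G,H\in\mcal K$, we write $G\preceq H$ if
\[
H=sG+G'\quad\text{and}\quad\oo(H)=s\,\oo(G)+\oo(G')
\]
for some rational $s>0$ and some $G'\in\mcal K$. The \emph{linearity space} $\Lambda(G)$ is the set of all $B\in V_\Q$ such that, for some rational $\varepsilon>0$,
\[
G\pm\varepsilon B\in\mcal K\quad\text{and}\quad\oo(G+\varepsilon B)+\oo(G-\varepsilon B)=2\,\oo(G).
\]
\end{dfn}

By convexity, the last equality then holds for all smaller $\varepsilon$. If $\oo$ is linear on a rational polyhedral cone whose rational points lie in $\mcal K$, then $G\preceq H$ for every rational $G$ in the cone and every rational $H$ in its interior.

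\begin{lem}\label{lem:linearity}
The relation $\preceq$ is transitive, and $\Lambda(G)$ is a $\Q$-vector space containing $G$. Assume that $G\preceq H$. Then:
\begin{enumerate}
\item $\Lambda(G)\subseteq\Lambda(H)$,
\item if $H$ is big, then $\vphi_H$ is a semiample model of $G$, and also of $G\pm\varepsilon B$ for every $B\in\Lambda(G)$ and every rational $0<\varepsilon\ll1$.
\end{enumerate}
In particular, if $H$ is big and $\Lambda(H)=V_\Q$, then all divisors in $(\vphi_H)_*V$ are $\R$-Cartier.
\end{lem}
\begin{proof}
Let $H=sG+G'$ and $H'=s'H+G''$ be as in the definition of $\preceq$. Then
\[
\oo(H')=ss'\oo(G)+s'\oo(G')+\oo(G'')\geq ss'\oo(G)+\oo(s'G'+G'')\geq\oo(H'),
\]
which gives transitivity. The set $\Lambda(G)$ contains $G$ and is closed under scalars. It is closed under sums by convexity, since $G\pm\frac\varepsilon2(B+B')$ is the midpoint of $G\pm\varepsilon B$ and $G\pm\varepsilon B'$. For (1), add the two inequalities $\oo(H\pm s\varepsilon B)\leq s\,\oo(G\pm\varepsilon B)+\oo(G')$.

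For (2), take the decompositions of Theorem~\ref{thm:known}(3) for $H$, $G$ and $G'$ on one resolution $W$, and let $q\colon W\lto X_H$ be the induced morphism. We have $F_H=sF_G+F_{G'}$, hence $M_H=sM_G+M_{G'}$. Thus $F_G$ is $q$-exceptional, and $M_G$ is trivial on every curve contracted by $q$. By the rigidity lemma, the semiample fibration of $M_G$ factors through $q$. Therefore $q_*M_G=(\vphi_H)_*G$ is $\Q$-Cartier and semiample, and $E_{\vphi_H}(G)=F_G\geq0$. The same applies to $G\pm\varepsilon B$, since $G\pm\varepsilon B\preceq G\preceq H$.
\end{proof}

\section{Around the Albanese map}\label{sec:albanese}

This section identifies the obstruction to $\Q$-factoriality of the models in Lemma~\ref{lem:linearity}. Recall that $\Pic^0$ of a normal projective variety is an abelian variety, that it contains a multiple of every numerically trivial line bundle, and that $a^*\colon\Pic^0(\Alb(X))\lto\Pic^0(X)$ is an isomorphism.

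For a birational contraction $\vphi\colon X\dashto Y$ with resolution $(p,q)$, let $\mcal P_\vphi$ be the identity component of the closed subgroup
\[
\{P\in\Pic^0(X)\mid p^*P\in q^*\Pic^0(Y)\}\subseteq\Pic^0(X).
\]
It is an abelian subvariety. The next lemma is a variant of observations in \cite[\S 3]{BGS}.

\begin{lem}\label{lem:albanese}
Let $P$ be a numerically trivial $\Q$-divisor on $X$. Then $\vphi_*P$ is $\Q$-Cartier if and only if a positive multiple of $P$ defines a point of $\mcal P_\vphi$. Moreover, the following are equivalent:
\begin{enumerate}
\item $\mcal P_\vphi=\Pic^0(X)$,
\item $p^*\Theta$ is $q$-numerically trivial,
\item $a$ descends to $Y$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\vphi_*P$ is $\Q$-Cartier, then $p^*P=q^*\vphi_*P$ and $\vphi_*P\equiv0$ by Lemma~\ref{lem:models}(1), so a multiple of $P$ lies in $\mcal P_\vphi$. Conversely, if $mp^*P\sim q^*L$ with $L$ Cartier, then $m\vphi_*P\sim L$.

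Assume (1), and let $C$ be the normalisation of a curve contracted by $q$. The map $\Pic^0(\Alb(X))\lto\Pic^0(C)$ is zero, hence so is its dual $\Alb(C)\lto\Alb(X)$. Thus $a\circ p$ contracts the curve, which gives (2). The rigidity lemma shows that (2) implies (3). Finally, if $a\circ p=b\circ q$ for a morphism $b$, then $p^*\Pic^0(X)=q^*b^*\Pic^0(\Alb(X))$, which gives (1).
\end{proof}

\begin{thm}\label{thm:defect}
Let $V$ be a spanning subspace, and let $\vphi\colon X\dashto Y$ be a birational contraction such that all divisors in $\vphi_*V$ are $\R$-Cartier. Then $\vphi_*V$ maps onto $N^1(Y)_\R$, the variety $Y$ is numerically $\Q$-factorial, and
\[
\Cl(Y)_\Q/\Pic(Y)_\Q\simeq\big(\Pic^0(X)/\mcal P_\vphi\big)\otimes_\Z\Q.
\]
In particular, $Y$ is $\Q$-factorial if and only if $a$ descends to $Y$. This is the case if $V$ contains a generic numerically trivial $\Q$-divisor.
\end{thm}
\begin{proof}
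Every Weil $\Q$-divisor on $Y$ has the form $\vphi_*(B+P)$, with $B\in V_\Q$ and $P\equiv0$. It is the pushforward of the $q$-numerically trivial divisor $q^*\vphi_*B+p^*P$. It is $\Q$-Cartier exactly when $\vphi_*P$ is, and then it is numerically equivalent to $\vphi_*B$. Now apply Lemma~\ref{lem:albanese}, and note that a nonzero complex abelian variety has points of infinite order.
\end{proof}

In particular, $a$ descends to every $\Q$-factorial birational contraction of $X$.

\begin{cor}\label{cor:gen}
Let $D$ be a big $\Q$-divisor such that $R(X,D)$ is finitely generated, and let $P$ be a generic numerically trivial $\Q$-divisor. The following are equivalent:
\begin{enumerate}
\item $D$ is gen,
\item $R(X,D+P)$ is finitely generated,
\item $a$ descends to $X_D$.
\end{enumerate}
\end{cor}
\begin{proof}
By \cite[Lemma 4.6]{KKL}, a $\Q$-divisor $D'\equiv D$ has a finitely generated section ring if and only if $(\vphi_D)_*D'$ is $\Q$-Cartier. By Lemma~\ref{lem:albanese}, each of the three conditions therefore says that $\mcal P_{\vphi_D}=\Pic^0(X)$.
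\end{proof}

This accounts for \cite[Example 4.8]{KKL}: the ample model there contracts a section of a ruled surface over an elliptic curve.

\section{Geography of optimal models}\label{sec:geography}

We first construct a model of a single divisor, then pass to finite geographies, and end with the examples.

\subsection*{Rings of rank two}
In this subsection we assume the hypotheses of Theorem~\ref{thm:ranktwo}. Let $V$ be the span of $\mcal C$, and take $\mcal K=\mcal C\cap V_\Q$. Divisors in the interior of $\mcal C$ are big, because $V$ is spanning. We fix $\Theta'\in V_\Q$ with $\Theta'\equiv\Theta$.

\begin{lem}\label{lem:flag}
Let $G\in\mcal K$. Assume that $G$ lies in the interior of $\mcal C$, or that $\mcal C$ contains an ample divisor. Then there is a $\Q$-divisor $H$ in the interior of $\mcal C$ such that $G\preceq H$, the divisor $H-G$ is ample, and $\Lambda(H)=V_\Q$.
\end{lem}
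\begin{proof}
In both cases there is a basis $A_1,\dots,A_d$ of $V_\Q$ consisting of ample divisors, such that $G+A_1$ lies in the interior of $\mcal C$. Set $G_0=G$, and suppose that $G_{j-1}$ has been defined. Apply Theorem~\ref{thm:known}(2) to the ring $R(X;G_{j-1},G_{j-1}+\varepsilon A_j)$ for a small rational $\varepsilon>0$. We obtain a rational $\varepsilon_j>0$ such that the segment $[G_{j-1},G_{j-1}+2\varepsilon_jA_j]$ lies in $\mcal C$, the function $\oo$ is affine on it, and its midpoint $G_j$ lies in the interior of $\mcal C$. Then $G_{j-1}\preceq G_j$ and $A_j\in\Lambda(G_j)$. By Lemma~\ref{lem:linearity}, we can take $H=G_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ranktwo}]
For (1), apply Lemma~\ref{lem:flag} to $D$. The map $\vphi_H$ is a semiample model of $D$ by Lemma~\ref{lem:linearity}, and it is $D$-negative by Lemma~\ref{lem:models}(3). The assertions on $Y=X_H$ follow from Theorem~\ref{thm:defect}, and from Corollary~\ref{cor:gen} applied to $H$.

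For (2), let $\vphi\colon X\dashto Y$ be an optimal model of $D$. Since $a$ descends to $Y$, the divisor $\vphi_*\Theta$ is nef and $E_\vphi(\Theta)=0$. Thus $\vphi$ is a nef model of $D+\Theta$, and $\oo(D+\Theta)=\oo(D)$ by \eqref{eq:order}.

Conversely, assume this equality. As $\Theta$ is semiample, the function $\oo(D+t\Theta)$ is nonincreasing in $t$, so it is constant on $[0,1]$. For a small rational $t>0$, the divisor $G=D+t\Theta'$ lies in the interior of $\mcal C$, and satisfies $D\preceq G$ and $\oo(G)=\oo(D)$. Apply Lemma~\ref{lem:flag} to $G$. Then $\vphi=\vphi_H$ is a semiample model of both $D$ and $G$, and it is $D$-negative since $H-D$ is ample. By \eqref{eq:order} we have $E_\vphi(\Theta')=0$, so $p^*\Theta$ is $q$-numerically trivial. Hence $X_H$ is $\Q$-factorial by Lemma~\ref{lem:albanese} and Theorem~\ref{thm:defect}. Thus $\vphi$ is a good optimal model of $D$, and all optimal models of $D$ are good by Lemma~\ref{lem:models}(2).
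\end{proof}

\begin{cor}\label{cor:interior}
If one of the following properties holds for all $\Q$-divisors $D$ in the interior of $\mcal C$, then so do the others:
\begin{enumerate}
\item $D$ is gen,
\item $D$ has an optimal model,
\item $\oo(D+\Theta)=\oo(D)$,
\item $a$ descends to $X_D$.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem~\ref{thm:ranktwo} gives $(1)\Rightarrow(2)\Rightarrow(3)$, and Corollary~\ref{cor:gen} gives $(4)\Rightarrow(1)$. Assume (3). Applying it to $D-\varepsilon\Theta'$ for a small rational $\varepsilon>0$, we find that $\oo(D\pm\varepsilon\Theta')=\oo(D)$. By Lemma~\ref{lem:linearity}, the map $\vphi_D$ is a semiample model of $D\pm\varepsilon\Theta'$, and $E_{\vphi_D}(\Theta')=0$ by \eqref{eq:order}. Lemma~\ref{lem:albanese} now gives (4).
\end{proof}

\subsection*{Finiteness of models}
The next theorem uses neither (ii) nor (iv).

\begin{thm}\label{thm:geography}
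Let $D_1,\dots,D_r$ be effective $\Q$-divisors whose classes span $N^1(X)_\R$, let $\mcal C=\sum\R_+D_i$, and assume that $R(X;D_1,\dots,D_r)$ is finitely generated. Then there are a finite decomposition $\mcal C=\coprod\mcal N_i$ into the interiors of the cones of a rational fan, and birational contractions $\vphi_i\colon X\dashto X_i$ to numerically $\Q$-factorial varieties, such that:
\begin{enumerate}
\item $\vphi_i$ is a semiample model of every divisor in $\overline{\mcal N_i}$,
\item $\vphi_i$ is $D$-negative for every $D\in\mcal N_i$, provided that $\mcal N_i$ lies in the interior of $\mcal C$ or that $\mcal C$ contains an ample divisor,
\item $X_i$ is $\Q$-factorial if and only if $a$ descends to $X_i$; this holds for all $i$ under {\rm(iv)}, or if the span of $\mcal C$ contains a generic numerically trivial $\Q$-divisor,
\item every optimal model of a divisor in the interior of $\mcal C$ is isomorphic to some $\vphi_i$.
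\end{enumerate}
\end{thm}
\begin{proof}
Take the fan from Theorem~\ref{thm:known}(2), and pick a $\Q$-divisor $G\in\mcal N_i$. In the situation of (2), choose $H$ by Lemma~\ref{lem:flag}. Otherwise, choose a $\Q$-divisor $H$ in the interior of a maximal cone of the fan containing $\mcal N_i$. In both cases $H$ lies in the interior of $\mcal C$, and we have $G\preceq H$ and $\Lambda(H)=V_\Q$. Set $\vphi_i=\vphi_H$.

Each rational generator $G'$ of $\overline{\mcal N_i}$ satisfies $G'\preceq G$, so (1) follows from Lemma~\ref{lem:linearity} by taking nonnegative combinations. The coefficients of $E_{\vphi_i}$ are nonnegative linear functions on $\overline{\mcal N_i}$, hence $\Supp E_{\vphi_i}(D)$ is the same for all $D\in\mcal N_i$. In the situation of (2), the map $\vphi_i$ is $G$-negative by Lemma~\ref{lem:models}(3), and (2) follows. Part (3) follows from Theorem~\ref{thm:defect} and Corollary~\ref{cor:gen}.

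Let $\vphi$ be an optimal model of an interior divisor. By Lemma~\ref{lem:models}(4), it is the ample model of a $\Q$-divisor $G'$ in some cone $\mcal N_i$ of maximal dimension. The image of $\mcal N_i$ in $N^1(X_i)_\R$ is open by Theorem~\ref{thm:defect} and consists of nef classes, so $(\vphi_i)_*G'$ is ample. Thus $\vphi_i$ is also the ample model of $G'$, which proves (4).
\end{proof}

In the following result, no ring is assumed to be finitely generated.

\begin{thm}\label{thm:segments}
A rational polyhedral cone $\mcal C\subseteq\Div_\R(X)$ has a geography of (good) optimal models if and only if, for any two $\R$-divisors $D,D'\in\mcal C$, the divisors $D+t(D'-D)$ with $0<t\ll1$ have a common (good) optimal model.
\end{thm}
\begin{proof}
The condition is necessary, since a geography cuts each segment into finitely many intervals. Assume that it holds. For a birational contraction $\vphi$ to a $\Q$-factorial variety, let $\mcal M_\vphi$ be the closed convex cone of divisors in $\mcal C$ of which $\vphi$ is a nef model. By Lemma~\ref{lem:models}(2), the linear map $E_\psi-E_\vphi$ is nonnegative on $\mcal M_\psi$, and its zero set there is $\mcal M_\psi\cap\mcal M_\vphi$. Therefore:
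\begin{itemize}
\item[($*$)] if a segment lies in $\mcal M_\psi$ and has an interior point in $\mcal M_\vphi$, then it lies in $\mcal M_\vphi$.
\end{itemize}

\noindent{\em Step 1.}
We show that every polytope $\Pi\subseteq\mcal C$, rational or not, is covered by finitely many $\mcal M_\vphi$. We use induction on $\dim\Pi$; for a point, take $D'=D$. By compactness, it suffices to cover a neighbourhood in $\Pi$ of a given point $D\in\Pi$. We work in a neighbourhood of $D$ in which $\Pi$ coincides with its tangent cone at $D$.

Let $\ell$ be a ray of this tangent cone. By hypothesis, a short initial segment of $\ell$ lies in some $\mcal M_\psi$. Let $G$ be its midpoint, and let $\Pi'$ be the section of $\Pi$ by a hyperplane through $G$ transverse to $\ell$. By induction, $\Pi'$ is covered by finitely many $\mcal M_\vphi$. Those which contain $G$ cover a neighbourhood of $G$ in $\Pi'$, and they contain $D$ by ($*$). By convexity, they cover initial segments of uniform length of all rays of the tangent cone close to $\ell$. The space of rays is compact, and the claim follows.\\[2mm]
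{\em Step 2.}
Thus $\mcal C=\mcal M_{\psi_1}\cup\dots\cup\mcal M_{\psi_s}$. By Lemma~\ref{lem:models}(2), the cone $\mcal M_{\psi_j}$ is cut out of $\mcal C$ by the inequalities $E_{\psi_j}\geq E_{\psi_l}$ for $1\leq l\leq s$, so it is rational polyhedral. Choose a finite rational fan with support $\mcal C$, each of whose cones lies in some $\mcal M_{\psi_j}$.

Let $\mcal N$ be the interior of a cone of this fan, and let $\vphi$ be an optimal model of one divisor in $\mcal N$. Then $\overline{\mcal N}\subseteq\mcal M_\vphi$ by ($*$). As before, $\Supp E_\vphi$ is constant on $\mcal N$, so $\vphi$ is an optimal model of every divisor in $\mcal N$. If the rational generators of $\overline{\mcal N}$ have good optimal models, then their pushforwards by $\vphi$ are semiample by Lemma~\ref{lem:models}(2), and $\vphi$ is good for all of $\mcal N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
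Theorem~\ref{thm:segments} gives $(1)\Leftrightarrow(2)$, Corollary~\ref{cor:interior} gives $(4)\Leftrightarrow(5)\Leftrightarrow(6)$, and Theorem~\ref{thm:geography} gives $(4)\Rightarrow(1)$.

Assume (1), and let $\mcal N$ be a cone of the geography, with model $\vphi$. By continuity, $\vphi$ is a nef model of each rational generator of $\overline{\mcal N}$. That generator has a good optimal model, so $\vphi$ is a semiample model of it by Lemma~\ref{lem:models}(2). Hence $\mathfrak R$ is finitely generated by Theorem~\ref{thm:known}(1), and (4) follows from Corollary~\ref{cor:interior}.

Assume (3). As $B+P$ is big, we may change $P$ by a $\Q$-linear equivalence so that $B+P\geq0$. The span of $\mcal C+\R_+(B+P)$ contains $P$, so this cone has a geography of good optimal models by Theorem~\ref{thm:geography}. Intersecting its cones with $\mcal C$ gives (1).

Finally, assume (4), and take the cones $\mcal N_i$ and the $\Q$-factorial models $\vphi_i$ from Theorem~\ref{thm:geography}. Cover $\R_+^{r+1}$ by the preimages of the $\overline{\mcal N_i}$ under the map $(n,t)\mapsto G=\sum n_jD_j+tB$. Let $(n,t)$ be a rational point of the preimage of $\overline{\mcal N_i}$. We claim that $\vphi_i$ is a semiample model of $G+tP$. This is clear if $t=0$. If $t>0$, then $G$ lies in the interior of $\mcal C$, so $G+tP$ is big and has a finitely generated section ring. The map $\vphi_i$ is a nef model of it by Lemma~\ref{lem:models}(1), and the claim follows from Theorem~\ref{thm:known}(4). Now Theorem~\ref{thm:known}(1) gives (3).
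\end{proof}

\subsection*{Examples}
Two of the examples use the following construction, cf.\ \cite{Cut86}. Let $Z$ be a $\Q$-factorial variety with $\Pic(Z)_\Q=N^1(Z)_\Q$, let $N$ be a Cartier divisor on $Z$, and let $\pi\colon X=\PS(\OO_Z\oplus\OO_Z(N))\lto Z$ have tautological class $\xi$. Then $X$ is $\Q$-factorial and $\Pic(X)_\Q=N^1(X)_\Q$, so we do not distinguish divisors from their classes. The divisor $e\xi+\pi^*L$ is ample if $e>0$ and both $L$ and $L+eN$ are ample. Let $S\sim\xi-\pi^*N$ be the section defined by the second summand. For $e\in\N$ and $L$ Cartier we have
\begin{equation}\label{eq:bundle}
H^0(X,e\xi+\pi^*L)=\bigoplus_{j=0}^eH^0(Z,L+jN),
\end{equation}
and the nonzero sections in the $j$-th summand vanish to order exactly $j$ along $S$.

Given $\Q$-divisors $G_l=e_l\xi+\pi^*L_l$ with $e_l\geq0$, for $1\leq l\leq k$, let $\sigma\subseteq N^1(Z)_\R$ be the cone spanned by all $L_l$ and $L_l+e_lN$. Then:
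\begin{itemize}
\item[($\dagger$)] if $\sigma\cap\Effb(Z)$ is a rational polyhedral cone with finitely generated ring, then $R(X;G_1,\dots,G_k)$ is finitely generated.
\end{itemize}
Indeed, after clearing denominators, \eqref{eq:bundle} grades this ring by the finitely generated monoid of all $(n,j)\in\N^{k+1}$ such that $j\leq\sum n_le_l$ and $\sum n_lL_l+jN\in\Effb(Z)$. A choice of generators of the monoid presents the ring as a quotient of some $R(Z;M_1,\dots,M_s)$ with $M_i\in\sigma\cap\Effb(Z)$.

\begin{exa}\label{exa:kummer}
We construct a prime divisor $S$ on a threefold $X$ such that every $\Q$-divisor on $X$ is gen, the ring $R(X;S,A)$ is finitely generated for every ample $\Q$-divisor $A$, and $S$ has no optimal model.

Let $E$ be an elliptic curve without complex multiplication, and let $Z=(E\times E)/\{\pm1\}$. Then $Z$ is $\Q$-factorial, and $\Pic(Z)_\Q=N^1(Z)_\Q\simeq N^1(E\times E)_\Q$ has dimension $3$. The nef and pseudo-effective cones both equal one half of the cone $\{L^2\geq0\}$. Every nef $\Q$-divisor on $Z$ is semiample, since symmetric nef line bundles on an abelian variety are. Let $N$ be a nonzero nef Cartier class with $N^2=0$, and form $X$ and $S$ as above.

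For a $\Q$-divisor $G=e\xi+\pi^*L$ with $e\geq0$, the cone $\sigma$ attached to the pair $S,G$ lies in the span of $L$ and $N$. The intersection form on this span factors over $\Q$:
\[
(sL+jN)^2=s(sL^2+2jL\cdot N).
\]
Thus $\sigma\cap\Effb(Z)$ is spanned by finitely many semiample divisors, and $R(X;S,G)$ is finitely generated by ($\dagger$). Divisors with $e<0$ have no sections, so every $\Q$-divisor is gen.

Now let $G$ be big and close to $S$. Then $L$ is close to $-N$, so it is not nef. Writing $G$ as the sum of an ample and an effective divisor shows that $L+jN$ is ample for some $j\in[0,e]$. Hence $L\cdot N>0$, and \eqref{eq:bundle} gives
\[
o_S(G)=\min\{j\geq0\mid L+jN\text{ is nef}\}=-\frac{L^2}{2L\cdot N}.
\]
The quadratic form $L^2$ has rank $3$, so this function is not linear on any open set. By Lemma~\ref{lem:models}(4) and \eqref{eq:order}, neither $S$ nor any divisor close to it has an optimal model.

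Consequently, one ample divisor is not enough in Theorem~\ref{thm:rankthree}(2). A cone spanned by $S$ and an ample basis of $N^1(X)_\R$ shows that rank one is not enough in Theorem~\ref{thm:ranktwo}. The cone $\R_+S+\R_+A$ satisfies (ii), (iii) and (iv), so (i) cannot be omitted.
\end{exa}

\begin{exa}\label{exa:boundary}
We construct a cone satisfying (i), (iii) and (iv), with a big divisor on its boundary which has no optimal model.

Take a smooth plane cubic with a flex $O$ as origin, and let $X_0$ be the blowup of $\PS^2$ at ten distinct torsion points of the cubic. Its strict transform $C_0\sim-K_{X_0}$ has $C_0^2=-1$. For an ample divisor $H$ on $X_0$, the divisor $L=H+(H\cdot C_0)C_0$ is nef and big, its stable base locus lies in $C_0$, and $L|_{C_0}$ is torsion. Kawamata-Viehweg vanishing gives $H^1(X_0,mL-C_0)=0$ for $m>0$, so $L$ is semiample. Choose a basis $L_1,\dots,L_{10}$ of $C_0^\perp$ consisting of such divisors.

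Let $X$ be the blowup of $X_0$ at a non-torsion point $x\in C_0$, with exceptional curve $E$. Let $C$ be the strict transform of $C_0$, and let $M_j\geq0$ be $\Q$-linearly equivalent to the pullback of $L_j$. The curves $C$ and $E$ have negative definite intersection matrix and are orthogonal to all $M_j$. Hence $R(X;M_1,\dots,M_{10},C,E)$ is, up to a Veronese subring, a polynomial ring in two variables over $R(X_0;L_1,\dots,L_{10})$, and it is finitely generated. These twelve divisors span $N^1(X)_\R$, and (iv) holds since $\Pic^0(X)=0$.

The negative part of the Zariski decomposition of $M_1+C$ is $C$. An optimal model of $M_1+C$ would therefore be a morphism $\vphi$ contracting exactly $C$, with $\Q$-factorial target. Then $2E+C=\vphi^*\vphi_*(2E)$ would be torsion on $C$. But $(2E+C)|_C\sim_\Q x-O$, a contradiction.
\end{exa}

\begin{exa}\label{exa:infinite}
Fix $k\geq1$. We construct a smooth variety $X$ and a rational polyhedral cone $\mcal C$ spanned by big divisors which satisfies (i), (ii) and (iv), such that $R(X;G_1,\dots,G_k)$ is finitely generated for all $\Q$-divisors $G_l\in\mcal C$, but no finite set of maps contains an optimal model of every $\Q$-divisor in $\mcal C$. The idea is to confine the failure of finiteness to one ray which lies in no rational subspace of dimension $k$.\\[2mm]
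{\em Step 1.}
For $n\geq2$, let $Z_n\subseteq\PS^n\times\PS^n\times\PS^{n+1}$ be a general complete intersection of $n-1$ divisors of degree $(1,1,1)$ and one divisor of degree $(2,2,3)$, cf.\ \cite{Yan21}. It is smooth of dimension $2n+1$. By the Lefschetz theorem, $H^1(Z_n,\OO_{Z_n})=0$ and the hyperplane classes $H_1,H_2,H_3$ form a basis of $\Pic(Z_n)$.

The projection $f$ which forgets the first factor has degree $2$. It contracts no divisor: on its target, the $n-1$ linear equations drop rank by $j$ in codimension $j(j+2)$, and the vanishing of the quadric on the resulting $\PS^{j+1}$ imposes at least three more conditions. So the covering involution $\iota_1$ is an isomorphism in codimension $1$. It fixes $H_2$ and $H_3$, and
\[
H_1+\iota_1^*H_1=f^*f_*H_1=2nH_2+(2n+1)H_3.
\]
Exchanging the first two factors gives $\iota_2$. For the class $xH_1+yH_2+zH_3$ we use the coordinates
\[
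u=x+y,\qquad v=x-y,\qquad c=x+y-\tfrac{2n-2}{2n+1}z.
\]
Both involutions preserve $c$. They act on the $(u,v)$-plane as reflections in the sides of the quadrant $\{|v|\leq u\}$, and preserve the form $(n+1)u^2-(n-1)v^2$. Their product has trace $4n^2-2$ on this plane. Hence it has eigenvalues $\lambda^{\pm1}$ with $\lambda>1$, and eigenvectors $(1,\pm\alpha_n)$, where $\alpha_n=\sqrt{(n+1)/(n-1)}$. Away from the origin, the translates of the quadrant form a locally finite tiling of $T_n=\{|v|<\alpha_nu\}$.

Intersecting with $H_1^nH_2^n$ shows that pseudo-effective classes satisfy $z\geq0$, that is, $c\leq u$. We deduce:
\begin{enumerate}
\item[(a)] the part of $\Effb(Z_n)$ over a tile is a translate of $\sum\R_+H_i$, so it is rational polyhedral with finitely generated ring,
\item[(b)] a pseudo-effective class with $c>0$ lies over $T_n$,
\item[(c)] a class with $c=0$ is pseudo-effective if and only if it lies over $\overline{T_n}$.
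\end{enumerate}
Indeed, (a) is immediate. Let $s_+,s_-$ be the coordinates of $(u,v)$ in the eigenbasis. For a pseudo-effective class, the inequality $c\leq u$ applied to its translates gives $c\leq s_+\lambda^m+s_-\lambda^{-m}$ for all $m\in\Z$. So $s_\pm\geq0$ if $c=0$, and $s_\pm>0$ if $c>0$. The converse in (c) follows from (a) by taking closures.\\[2mm]
{\em Step 2.}
By solving Pell's equation for $k$ distinct primes, choose $n_1,\dots,n_k$ such that $1$ and the numbers $\beta_l=\alpha_{n_l}$ are linearly independent over $\Q$. Set $\beta=(1,\beta_1,\dots,\beta_k)$ and
\[
Z=\prod_{l=1}^k(Z_{n_l}\times Z_{n_l}).
\]
The Picard group of $Z$ is the sum of those of the $2k$ factors. By the K\"unneth formula, $\Effb(Z)$ is the product of their pseudo-effective cones, and a product of cones with finitely generated rings has a finitely generated ring.

For $t=(t_0,\dots,t_k)\in\R_+^{k+1}$, let $L(t)=\sum_{l=0}^kt_lL_l$ be the class whose coordinates $(u,v,c)$ on the two copies of $Z_{n_l}$ are
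\[
(t_0,\,t_l,\,0)\qquad\text{and}\qquad(t_l,\,\beta_l^2t_0,\,0).
\]
The classes $L_0,\dots,L_k$ are rational. By (c), the class $L(t)$ is pseudo-effective if and only if $t_l\leq\beta_lt_0\leq t_l$ for all $l\geq1$, that is, if and only if $t\in\R_+\beta$.

The ample classes with $c>0$ on every factor form a nonempty open cone. In it choose rational classes $L_{k+1},\dots,L_r$ which affinely span $N^1(Z)_\R$, and a Cartier class $N$ such that all $L_l+N$ are ample. Form $X$ and $S$ as above. The classes $\xi+\pi^*L_l$ are big; let $D_0,\dots,D_r$ be effective $\Q$-divisors representing them, and set $\mcal C=\sum\R_+D_l$. The divisors $D_{k+1},\dots,D_r$ are ample and span $N^1(X)_\R$, so (i) and (ii) hold.\\[2mm]
{\em Step 3.}
Let $G_1,\dots,G_k\in\mcal C$ be $\Q$-divisors, and let $\sigma$ be the associated cone. Each element of $\sigma$ has the form $\sum_{l=0}^rt_lL_l+jN$, where $j\geq0$ and $t\in\R_+^{r+1}$ lies in the span of $k$ rational vectors. Suppose that such an element is pseudo-effective and that $c$ is not positive on some factor. Then $j=0$ and $t_l=0$ for $l>k$, so $(t_0,\dots,t_k)\in\R_+\beta$. Since $\beta$ lies in no rational subspace of dimension $k$, we get $t=0$.

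By (b), all nonzero elements of the closed cone $\sigma\cap\Effb(Z)$ therefore lie over $T_{n_l}$ in each factor. By compactness and (a), this cone is a finite union of rational polyhedral cones with finitely generated rings. Thus $R(X;G_1,\dots,G_k)$ is finitely generated by ($\dagger$). Since $\Pic^0(X)=0$, this also gives (iv).\\[2mm]
{\em Step 4.}
For $t\in\Q_+^{k+1}\setminus\{0\}$, set $G(t)=\sum_{l=0}^kt_lD_l$. As $L(t)$ is not pseudo-effective, \eqref{eq:bundle} gives $o_S(G(t))>0$. On the other hand, $L(\beta)+\varepsilon N$ is big for every $\varepsilon>0$, so $o_S(G(t))\to0$ as $t\to\beta$.

If finitely many optimal models sufficed, one of them would serve a sequence of divisors $G(t_\nu)$ with $t_\nu\to\beta$. By \eqref{eq:order}, there would be a rational linear form $\ell$ with $\ell(t_\nu)=o_S(G(t_\nu))>0$. Then $\ell\neq0$ and $\ell(\beta)=0$, contradicting the choice of $\beta$.
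\end{exa}

\section{Running the MMP with scaling}\label{sec:mmp}

We now factor the models into flips and divisorial contractions. In a finite fan, a general segment crosses only walls of codimension $1$, and these give the steps of the MMP. Example~\ref{exa:infinite} shows that under our hypotheses there may be no such fan, so we have to construct the segment.

\begin{dfn}\label{dfn:mmp}
Let $D$ be a $\Q$-divisor and let $A$ be an ample $\Q$-divisor on $X$. Consider a sequence of birational contractions
\[
X=X_0\dashto X_1\dashto\cdots\dashto X_m
\]
between numerically $\Q$-factorial varieties. Denote by $\vphi_i\colon X\dashto X_i$ the compositions, and write $G^{(i)}=(\vphi_i)_*G$ for a divisor $G$ on $X$. The sequence is a \emph{$D$-MMP with generic scaling of $A$} if all $D^{(i)}$ and $A^{(i)}$ are $\Q$-Cartier, and there are rational numbers $t_1>\dots>t_{m+1}\geq0$ such that, with $t_0=\infty$:
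\begin{enumerate}
\item $D^{(i)}+tA^{(i)}$ is ample for $t_{i+1}<t<t_i$, and it is semiample for $t=t_{i+1}$, with semiample fibration $\theta_i\colon X_i\lto Z_i$,
\item if $t_{i+1}>0$, then $\theta_i$ is the contraction of a $D^{(i)}$-negative extremal ray $R_i$ of $\NEb(X_i)$,
\item for $i<m$ the morphism $\theta_i$ is birational, and either its exceptional locus is a prime divisor and $X_{i+1}=Z_i$, or it is small and $X_{i+1}$ is its $D^{(i)}$-flip,
\item if $t_{m+1}>0$, then $\dim Z_m<\dim X$; in this case the MMP \emph{ends with a Mori fibre space}.
\end{enumerate}
The MMP is \emph{classical} if all $X_i$ are $\Q$-factorial and, for $i<m$, every $\Q$-divisor on $X_i$ which is trivial on $R_i$ is $\Q$-linearly equivalent to the pullback of a $\Q$-Cartier divisor on $Z_i$.
\end{dfn}

\begin{thm}\label{thm:mmp}
Let $V\subseteq\Div_\R(X)$ be a spanning subspace, let $D\in V_\Q$, and let $U\subseteq V$ be a nonempty open cone of ample divisors. Assume that $R(X;D,A,A')$ is finitely generated for all $\Q$-divisors $A,A'\in U$. Then there is a $D$-MMP with generic scaling of some $\Q$-divisor $A\in U$, such that:
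\begin{enumerate}
\item if $D$ is pseudo-effective, then $\vphi_m$ is a $D$-negative semiample model of $D$,
\item if $D$ is not pseudo-effective, then the MMP ends with a Mori fibre space,
\item if all big $\Q$-divisors in $D+U$ are gen, then the MMP is classical.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\mcal K$ be the set of $\Q$-divisors $G\in\R_+D+(U\cup\{0\})$ with $|G|_\Q\neq\emptyset$. They have finitely generated section rings, so Lemma~\ref{lem:linearity} applies.\\[2mm]
{\em Step 1.}
We find a $\Q$-divisor $A\in U$ such that
\begin{equation}\label{eq:generic}
\Lambda(G)+\Q D=V_\Q
\end{equation}
for every $G\in\mcal K$ of the form $sD+tA$, with $s\geq0$ and $t>0$ rational.

Choose a basis $A_1,\dots,A_d$ of $V_\Q$ in $U$. Suppose that we have found $A$ such that $\Lambda(G)+\Q D$ contains $A_1,\dots,A_j$ for all such $G$; for $j=0$ any $A$ will do. Apply Theorem~\ref{thm:known}(2) to $R(X;D,A,A_{j+1})$, and pull the resulting fan back to $\R_+^3$ by the map
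\[
(s,t,t')\longmapsto sD+tA+t'A_{j+1}.
\]
Each ray of this fan other than the $s$-axis has a slope $t'/t\in[0,\infty]$. Let $\delta>0$ be a rational number smaller than all the positive slopes.

Consider a divisor $G=sD+t(A+\delta A_{j+1})\in\mcal K$, with $s\geq0$ and $t>0$ rational. The point $(s,t,\delta t)$ lies in the interior of a cone of the fan. By the choice of $\delta$, this cone has a ray of slope $0$ and a ray of positive slope. Let $G'$ and $G''$ be the divisors given by rational generators of these two rays. Then $G',G''\preceq G$, so $\Lambda(G)$ contains $\Lambda(G')$, $G'$ and $G''$. The hypothesis on $A$ applies to $G'$, hence $\Lambda(G)+\Q D$ contains $A_1,\dots,A_j$. It contains $A$ because it contains $G'$, and then it contains $A_{j+1}$ because it contains $G''$. We replace $A$ by $A+\delta A_{j+1}$ and continue by induction on $j$.\\[2mm]
{\em Step 2.}
We construct the varieties $X_i$. By Theorem~\ref{thm:known}(2), there is a least rational $\mu\geq0$ with $D+\mu A\in\mcal K$. The divisor $D+tA$ is big for $t>\mu$, and $\mu=0$ if and only if $D$ is pseudo-effective. The function $t\mapsto\oo(D+tA)$ on $[\mu,\infty)$ is piecewise affine, with finitely many rational break points $t_1>\dots>t_m>\mu$, at each of which it fails to be locally affine. Set $t_0=\infty$ and $t_{m+1}=\mu$.

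Pick $H_i=D+\tau_iA$ with $\tau_i\in(t_{i+1},t_i)$ rational, and let $\vphi_i\colon X\dashto X_i$ be its ample model. The space $\Lambda(H_i)$ contains $A$ and $H_i$, hence $D$, so it equals $V_\Q$ by \eqref{eq:generic}. By Lemma~\ref{lem:linearity} and Theorem~\ref{thm:defect}, the variety $X_i$ is numerically $\Q$-factorial, and $(\vphi_i)_*V$ consists of $\R$-Cartier divisors and maps onto $N^1(X_i)_\R$.

For rational $t\in[t_{i+1},t_i]$ we have $D+tA\preceq H_i$, so $\vphi_i$ is a semiample model of $D+tA$. Since $H_i^{(i)}$ is ample, Definition~\ref{dfn:mmp}(1) follows, and $X_0=X$. By Lemma~\ref{lem:models}(3), the map $\vphi_i$ is $(D+tA)$-negative for all $t<t_i$. This gives (1). It also shows, by \eqref{eq:order}, that $\vphi_i$ contracts exactly the prime divisors $\Gamma\subseteq X$ with $o_\Gamma(H_i)>0$. As $\oo(H_i)\leq\oo(H_{i+1})$, each map $X_i\dashto X_{i+1}$ is a birational contraction.\\[2mm]
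{\em Step 3.}
Assume that $t_{i+1}>0$, and set $G=D+t_{i+1}A$. We show that $\theta_i$ is an extremal contraction.

If $B\in\Lambda(G)$, then the divisors $G^{(i)}\pm\varepsilon B^{(i)}$ are semiample for small $\varepsilon$ by Lemma~\ref{lem:linearity}. So $B^{(i)}$ vanishes on the face $R_i=\NEb(X_i)\cap(G^{(i)})^\perp$. By \eqref{eq:generic}, this face has dimension at most $1$. Since $H_i^{(i)}$ is ample, $A^{(i)}$ is positive and $D^{(i)}$ is negative on $R_i\setminus\{0\}$.

If $i=m$, then $G$ is not big by the minimality of $\mu$, so $\dim Z_m<\dim X$. This gives (2). If $i<m$, then $G$ is big, so $\theta_i$ is birational and $Z_i=X_G$. If $\theta_i$ were an isomorphism, then $G^{(i)}$ would be ample, and $\vphi_i$ would be a semiample model of $D+tA$ for all $t$ near $t_{i+1}$. By \eqref{eq:order}, the number $t_{i+1}$ would not be a break point. So in all cases $R_i$ is a ray and $\theta_i$ is its contraction.\\[2mm]
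{\em Step 4.}
Let $i<m$. We verify Definition~\ref{dfn:mmp}(3).

Since $G\preceq H_{i+1}$, the divisor $G^{(i+1)}$ defines a birational morphism $\theta^+\colon X_{i+1}\lto Z_i$. As in Step 3, the divisor $B^{(i+1)}$ is $\theta^+$-numerically trivial for every $B\in\Lambda(G)$. Moreover, $H_{i+1}$ is a positive combination of $G$ and $D$, so $D^{(i+1)}$ is $\theta^+$-ample. If $\theta_i$ is small, then so is $\theta^+$ by Step 2, and $\theta^+$ is the flip.

Suppose that $\theta_i$ contracts a prime divisor. It has the form $E^{(i)}$ for a prime divisor $E$ on $X$. Choose $B\in V_\Q$ with $B\equiv E$. Let $p\colon W\lto X$ and $q_j\colon W\lto X_j$, for $j\in\{i,i+1\}$, be a common resolution, and set
\[
F_j=q_j^*B^{(j)}+p^*(E-B).
\]
Then $F_j\equiv q_j^*B^{(j)}$ and $(q_j)_*F_j=E^{(j)}$. By the Negativity lemma, $F_j$ is effective and supported in $q_j^{-1}(\Supp E^{(j)})$. It is also exceptional over $Z_i$, so it can be nef over $Z_i$ only if it is zero.

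Since $F_i\neq0$, we get $B^{(i)}\cdot R_i<0$. Hence any curve on $W$ which dominates a curve contracted by $\theta_i$ lies in $\Supp F_i$, and the exceptional locus of $\theta_i$ is $E^{(i)}$. By \eqref{eq:generic}, there is $\lambda\in\Q$ with $B-\lambda D\in\Lambda(G)$, and intersecting with $R_i$ gives $\lambda>0$. Thus $B^{(i+1)}$ is $\theta^+$-ample. So $F_{i+1}$ is nef over $Z_i$, hence zero, and $B^{(i+1)}\equiv0$. It follows that $\theta^+$ contracts no curve, and $X_{i+1}=Z_i$.\\[2mm]
{\em Step 5.}
It remains to prove (3). By Corollary~\ref{cor:gen}, the map $a$ descends to all $X_i$, and to $Z_i$ for $i<m$. So the $X_i$ are $\Q$-factorial by Theorem~\ref{thm:defect}.

Let $i<m$, and write a $\Q$-divisor on $X_i$ which is trivial on $R_i$ as $B^{(i)}+P^{(i)}$, with $B\in V_\Q$ and $P\equiv0$. Up to $\Q$-linear equivalence, $P^{(i)}$ is pulled back from $\Alb(X)$, hence from $Z_i$. Thus $B^{(i)}\cdot R_i=0$, and $B\in\Lambda(G)$ by \eqref{eq:generic} and Step 3. The divisors $G^{(i)}\pm\varepsilon B^{(i)}$ are semiample and trivial on $R_i$, so they are pulled back from $Z_i$. Therefore so is $B^{(i)}$.
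\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rankthree}]
Assume (2). We may shrink $\mcal U$ to a ball and then replace it by the open cone over that ball. Let $V$ be any spanning subspace containing $D$, and let $U\subseteq V$ be the preimage of $\mcal U$. If $A\in U$ is a $\Q$-divisor, then every $\Q$-divisor numerically equivalent to $D+A$ has the form $D+A'$ with $[A']\in\mcal U$, so $D+A$ is gen. Theorem~\ref{thm:mmp} gives (1).

Assume (1), and use the notation of Definition~\ref{dfn:mmp}. A $\Q$-divisor on $X_i$ which is nonpositive on $R_i$, where $i<m$, is up to $\Q$-linear equivalence the sum of a nonnegative multiple of $D^{(i)}$ and a pullback from $Z_i$. By the Negativity lemma, the map $X_i\dashto X_{i+1}$ is nonpositive for such a divisor.

Let $\mcal U\subseteq\Amp(X)$ be a small ball around $[A]$. For a $\Q$-divisor $A'$ with class in $\mcal U$ and for $i<m$, define $t_{i+1}'\in\Q$ by
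\[
(D+t_{i+1}'A')^{(i)}\cdot R_i=0.
\]
If $\mcal U$ is small enough, then $t_1'>\dots>t_m'>0$, and $(D+t_{i+1}'A')^{(i)}$ is the pullback of an ample divisor on $Z_i$, because ampleness is an open condition. Moreover, $(D+t_{i+1}'A')^{(j)}\cdot R_j<0$ for $j<i$. Hence both $\vphi_i$ and $\vphi_{i+1}$ are semiample models of $D+t_{i+1}'A'$. Also, $\vphi_0$ is a semiample model of $A'$, and $\vphi_m$ is a semiample model of $D$.

Now let $A'$ and $A''$ be $\Q$-divisors with classes in $\mcal U$, and apply the above to their rational convex combinations. The cone $\R_+D+\R_+A'+\R_+A''$ is covered by the rational polyhedral subcones defined by
\[
G^{(i-1)}\cdot R_{i-1}\leq0\leq G^{(i)}\cdot R_i,\qquad 0\leq i\leq m,
\]
where the first inequality is omitted for $i=0$ and the second for $i=m$. The map $\vphi_i$ is a semiample model of all $\Q$-divisors in the $i$-th subcone. Thus $R(X;D,A',A'')$ is finitely generated by Theorem~\ref{thm:known}(1).
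\end{proof}

The last paragraph applies to any finite number of ample divisors with classes in the ball $\mcal U$. So the rank three hypothesis forces $D$ to lie in some thin cone satisfying (i)--(iv), although by Example~\ref{exa:infinite} this cone cannot be prescribed in advance. For a given cone, we obtain the MMP of \cite[Theorem 5.4]{KKL} without (iii).

\begin{cor}\label{cor:mmp}
Let $D_1,\dots,D_r$ be effective $\Q$-divisors on $X$ satisfying {\rm(i)} and {\rm(ii)}, and assume that $R(X;G,G',G'')$ is finitely generated for all $\Q$-divisors $G,G',G''\in\mcal C$. Then every $\Q$-divisor $D\in\mcal C$ has a $D$-MMP with generic scaling which ends with a $D$-negative semiample model. Under {\rm(iv)}, this MMP is classical and ends with a good optimal model.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:mmp} to the span $V$ of $\mcal C$ and to the cone $U$ of ample divisors in the interior of $\mcal C$. The set $D+U$ lies in the interior of $\mcal C$.
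\end{proof}

\begin{rem}
Example~\ref{exa:kummer} shows that rank three is optimal in Theorems~\ref{thm:rankthree} and~\ref{thm:mmp}, where one of the divisors is $D$. We do not know whether rank two suffices in Corollary~\ref{cor:mmp}, where all divisors vary. Theorem~\ref{thm:ranktwo} then provides the final model, but not its factorisation into extremal steps.
\end{rem}

\end{document}
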